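\documentclass[11pt]{article}
\usepackage[hmargin=3cm,vmargin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\C{\mathbb C}\def\A{\mathbb A}
\def\Qb{\overline{\mathbb Q}}
\def\cO{\mathcal O}\def\cL{\mathcal L}\def\cC{\mathcal C}
\def\cH{\mathcal H}\def\cM{\mathcal M}
\def\fd{\mathfrak d}\def\fC{\mathfrak C}\def\fF{\mathfrak F}\def\fH{\mathfrak H}
\def\N{\mathrm N}\def\Tr{\mathrm{Tr}}\def\ver{\mathrm{ver}}\def\val{\mathrm{val}}
\def\Gal{\mathrm{Gal}}\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\Eul{\mathrm{Eul}}
\def\one{\mathbf 1}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
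\newtheorem{definition}[equation]{Definition}

\title{A short proof of the transfer congruence\\ for $p$-adic Hecke $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the transfer congruence for $p$-adic Hecke $L$-functions of CM fields, in the setting of D.~Kim. The ingredients are one classical Eisenstein series, the $q$-expansion principle, and Hilbert's Theorem~90. Kim's condition (C) on ideal classes is not needed, and neither is the modification factor that accompanies it. We show that both have to be removed from the original formulation. As an application, we obtain the transfer congruence along false Tate curve extensions.
\end{abstract}

\tableofcontents

\section{Introduction}
Iwasawa theory relates $p$-adic $L$-functions to Selmer groups over $p$-adic Lie extensions. When the Galois group is not abelian, the $p$-adic $L$-function is expected to lie in the $K_1$-group of a localized Iwasawa algebra \cite{CFKSV}. Kato \cite{Kato} observed that its existence then translates into congruences among the commutative $p$-adic $L$-functions of the intermediate fields. The most basic of these is the transfer congruence, which compares the two layers of a cyclic extension of degree $p$.

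For totally real fields, Ritter and Weiss \cite{RW} proved the transfer congruence by restricting an Eisenstein series to the diagonal and counting Galois orbits in its Fourier coefficients. This method led to the proofs of the main conjecture in \cite{RW2,Kakde}. For CM fields, the $p$-adic $L$-function of Katz \cite{Katz} and Hida--Tilouine \cite{HT} is a sum of values of Eisenstein series at CM points. Bouganis carried the method over to CM elliptic curves, with $p$ unramified in the base field, using Hilbert modular forms in \cite{Bo1} and unitary groups in \cite{Bo2}. The new difficulty is that a Galois-fixed ideal class need not come from the smaller field. In \cite{Bo1} such classes are either excluded by hypothesis or collected in an error term. Kim \cite{Kim} considered extensions with relative different $(p)$, which include the layers of the cyclotomic tower. He worked with the Whittaker models of Hsieh \cite{Hsieh}, and dealt with the extra classes by multiplying the $p$-adic $L$-function by a factor $\cC$ and imposing a condition (C).

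Our main result is Theorem~\ref{thm:main}. It proves the transfer congruence
\[
\cL\equiv\ver(\cL')\pmod T
\]
in Kim's setting, for every tame level and with no condition on class groups. Two things make the proof short. First, we index CM points by classes of deep level at $p$, using a level subgroup which is cohomologically trivial. By Hilbert's Theorem~90, every fixed class then comes from the smaller field. Roots of unity also disappear at this level, so we obtain directly the measure without the unit index, which is the normalization called for in \cite{Kim}. Second, we use a single Schwartz function, independent of the character, in place of local Whittaker models. The six local comparisons of \cite[\S4.4]{Kim} become one count of fixed points, and $\Lambda$-adic forms are not needed.

Our statement differs from the printed one, because our $\cL$ does not contain the factor $\cC$. This change is forced. Under the standing hypothesis of \cite[\S4]{Kim}, condition (C) is never satisfied, so the main theorem there is vacuously true if it is read literally (Proposition~\ref{prop:C}). In the cyclotomic tower, for which it was intended, the congruence with $\cC$ included is false (Remark~\ref{rmk:C}). Theorem~\ref{thm:main} does apply to that tower, and its proof does not use these two observations.

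Restriction to the diagonal, orbit counting and the criterion for being a trace come from \cite{RW}, and their use at CM points from \cite{Bo1}. The choice $\delta=p\delta'$ and the rescaled diagonal are due to Kim. The test function at $p$ is that of Katz, and the sum over anticyclotomic classes follows \cite{Hsieh}. Computing fixed points on adelic quotients by Galois cohomology is a familiar device in base change modulo $p$; see \cite{TV}. No result of \cite{Kim} is used. Beyond class field theory, Tate's local functional equation and basic facts on CM abelian varieties, we cite only the $q$-expansion principle.

In Section~\ref{s2} we recall this principle and study the diagonal. In Section~\ref{s3} we compute the Eisenstein series and construct $\cL$. Section~\ref{s4} contains the proof of the congruence and the comparison with \cite{Kim}. Section~\ref{s5} treats false Tate curve extensions.

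\section{Hilbert modular forms and CM points}\label{s2}
In this section, we put the $q$-expansion principle in the form in which it will be used. Fix an odd prime $p$ and embeddings of $\Qb$ into $\C$ and $\C_p$. Let $W$ be the valuation ring of $\C_p$. Congruences modulo $p$ are taken in $W$.

All adeles are finite adeles. A subscript $p$ denotes the part above $p$, and a superscript $p$ the part away from $p$. For a number field $F$, let $\psi_F$ be the continuous character of $\A_F$ with $\psi_F(x)=\exp(2\pi i\,\Tr_{F/\Q}x)$ for $x\in F$.

\subsection{Hilbert modular forms}
Let $F$ be a totally real field of degree $d$, with ring of integers $\cO$, different $\fd$ and discriminant $D$. Let $\N$ be the norm from $F$ to $\Q$, extended to $F_p$ and $F\otimes\C$. Let $\fH_F\subset F\otimes\C$ be the product of $d$ upper half planes. For $n\ge1$ put
\[
U_n=\begin{bmatrix}1+p^n\cO_p&\fd_p^{-1}\\ p^n\fd_p&1+p^n\cO_p\end{bmatrix}\subset\GL_2(F_p).
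\]
A \emph{form of weight $k$ and level $p^n$} is a holomorphic Hilbert modular form on $\fH_F$ of parallel weight $k$ for $\SL_2(F)\cap U_nU^p$, where $U^p$ is some compact open subgroup of $\GL_2(\A_F^p)$. It has an expansion $\sum_\beta a_\beta q^\beta$, where $q^\beta=\exp(2\pi i\,\Tr(\beta\tau))$.

Let $\cM_n$ be the space of finite sums $f=\sum_kf_k$, where $f_k$ has weight $k$, level $p^n$ and algebraic Fourier coefficients. We put $a_\beta(f)=\sum_ka_\beta(f_k)$.

\subsection{CM points and periods}\label{ss:cm}
Let $M$ be a totally imaginary quadratic extension of $F$, with ring of integers $R$. Let $\Sigma$ be a $p$-ordinary CM type. This means that the set $\Sigma_p$ of $p$-adic places induced by $\Sigma$ is disjoint from its complex conjugate. Then $M_p=F_pe_+\oplus F_pe_-$, where $e_+$ is the idempotent of $\Sigma_p$ and $e_-=1-e_+$. For $a\in\A_M$, let $a_+\in F_p$ be the coefficient of $e_+$ in $a_p$. For $\alpha\in M$ we put $\alpha^\Sigma=\prod_{\sigma\in\Sigma}\sigma(\alpha)=\N(\alpha_+)$.

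Fix an ideal $\fC\subset R$ prime to $p$, and a divisor $\fF$ of $\fC$ prime to $\fC\fF^{-1}$. Put $S=\Sigma_p\cup\{w:w\mid\fF\}$. Fix $\delta\in M$ such that $2\delta$ generates the different of $M$ at every $w\in S$. The data chosen in \cite[\S2.4]{Kim} satisfy these conditions.

The CM abelian variety $A=\C^\Sigma/R$ extends to an abelian scheme over $\Qb\cap W$. Its reduction is ordinary, and the connected part of its $p$-divisible group is cut out by $e_+$. Hence
\begin{equation}\label{eq:iota}
\iota\colon \exp(2\pi i/p^n)\otimes y\longmapsto 2\delta ye_+/p^n\in M_p/R_p
\end{equation}
defines an embedding of $\mu_{p^\infty}\otimes\fd^{-1}$ into $A$ over $W$. It identifies $\widehat{\mathbb G}_m\otimes\fd^{-1}$ with the formal group of $A$. For each $\sigma\in\Sigma$, choose a non-zero $\sigma$-eigendifferential $\eta_\sigma$ on $A$ over $\Qb$, and write
\[
\eta_\sigma=\Omega_{\infty,\sigma}\,dz_\sigma,\qquad
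\iota^*\eta_\sigma=\Omega_{p,\sigma}\,\frac{dt}t\otimes\sigma .
\]
The products $\Omega_\infty=\prod_\sigma\Omega_{\infty,\sigma}$ and $\Omega_p=\prod_\sigma\Omega_{p,\sigma}$ are the periods of Katz. Another choice of the $\eta_\sigma$ multiplies both by the same algebraic number, which affects nothing below.

\begin{definition}
An $F$-basis $\omega=(\omega_1,\omega_2)$ of $M$ is \emph{$n$-adapted} if the point $\tau_\omega=(\sigma(\omega_1/\omega_2))_{\sigma\in\Sigma}$ lies in $\fH_F$ and
\[
\begin{bmatrix}\omega_1\\ \omega_2\end{bmatrix}\in U_n\begin{bmatrix}e_-\\ 2\delta e_+\end{bmatrix}.
\]
\end{definition}
Such bases exist by weak approximation.

\subsection{The $q$-expansion principle}
We use the following result from \cite[\S\S4--5]{DR}; see also \cite[Chapter~I]{Katz} and \cite[\S1]{HT}. It allows $p$ to ramify in $F$.

\begin{theorem}\label{thm:q}
Fix a polarization ideal and an integer $N$, both prime to $p$. Let $V$ be the ring of $p$-adic Hilbert modular forms on $\Gamma_{00}(Np^\infty)$ over $W$.
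\begin{enumerate}
\item A complex form on $\Gamma_{00}(Np^n)$ with algebraic Fourier coefficients is defined over $\Qb$. It gives an element of $V[1/p]$ with the same $q$-expansion, by evaluation on the differentials that correspond to the $\frac{dt}t\otimes\sigma$ under the $p^\infty$-level structure.
\item An element of $V[1/p]$ lies in $V$ if its $q$-expansion at the standard cusp has coefficients in $W$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:q}
Let $f\in\cM_n$ and let $\omega$ be $n$-adapted. Then the fractions in
\[
f[\omega]:=\sum_k\Omega_p^k\cdot\frac{(2\pi i)^{kd}f_k(\tau_\omega)}{(\Omega_\infty\,\omega_2^\Sigma)^k}
\]
are algebraic, and $|f[\omega]|_p\le\sup_\beta|a_\beta(f)|_p$.
\end{corollary}
\begin{proof}
Let $m$ be a sufficiently divisible positive integer prime to $p$. Then each $f_k$ is modular for the elements of $\SL_2(F)$ in
\[
\begin{bmatrix}1+m^2p^n\cO&m\fd^{-1}\\ mp^n\fd&1+m^2p^n\cO\end{bmatrix}.
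\]
This is the group $\Gamma_{00}(m^2p^n)$ of the standard family of lattices $L_\tau=2\pi i(m^{-1}\cO\tau+\fd^{-1})$.

The member of this family at $\tau_\omega$ is isomorphic to $\C^\Sigma/L$, where $L=m^{-1}\cO\omega_1+\fd^{-1}\omega_2$. Since $\omega$ is adapted, $L_p=R_p$. So this member is prime-to-$p$ isogenous to $A$. It therefore extends over $\Qb\cap W$, together with its polarization and its level $m^2$ structure, and it inherits $\iota$ and the $\eta_\sigma$. Its level $p^n$ structure sends $\exp(2\pi i/p^n)\otimes y$ to $y\omega_2/p^n$, which agrees with \eqref{eq:iota} modulo $R_p$. Thus it gives a $W$-valued point of $V$.

The period lattice of $(\eta_\sigma)_\sigma$ is $(\Omega_{\infty,\sigma}\sigma(\omega_2)/2\pi i)_\sigma\cdot L_{\tau_\omega}$. Hence the $k$-th fraction is the value of $f_k$ on these algebraic differentials, and $f[\omega]$ is the value of $f\in V[1/p]$ at our point. The bound follows from Theorem~\ref{thm:q}(2), applied to scalar multiples of $f$.
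\end{proof}

\subsection{Restriction to the diagonal}\label{ss:diag}
Let $F',M',\Sigma',\fC',\fF',\delta'$ be data as above. Objects attached to them carry a prime. Let $F/F'$ be a cyclic extension of degree $p$ such that
\begin{equation}\tag{P$'$}\label{P}
\fd_{F/F'}=p\cO .
\end{equation}
This is the standing hypothesis of \cite[\S4]{Kim}. It implies that $F/F'$ is totally ramified above $p$ and unramified elsewhere, and that $\fd=p\fd'\cO$. We put
\[
M=M'F,\qquad \fC=\fC'R,\qquad \fF=\fF'R,\qquad\delta=p\delta',
\]
and let $\Sigma$ consist of the embeddings that extend an element of $\Sigma'$. These data again satisfy the conditions of Subsection~\ref{ss:cm}. We write $G=\Gal(M/M')=\Gal(F/F')$.

Using the inclusion $\fH_{F'}\subset\fH_F$, put $\Delta^*f(\tau')=f(\tau'/p)$. Then
\begin{equation}\label{eq:res}
a_{\beta'}(\Delta^*f)=\sum_{\Tr_{F/F'}\beta=p\beta'}a_\beta(f).
\end{equation}

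\begin{proposition}\label{prop:diag}
The map $\Delta^*$ sends $\cM_n$ to $\cM'_n$ and multiplies weights by $p$. If $\omega'$ is $n$-adapted for $M'$, then $\omega=(\omega_1',p\omega_2')$ is $n$-adapted for $M$, and $f[\omega]=(\Delta^*f)[\omega']$.
\end{proposition}
\begin{proof}
The matrix $\mathrm{diag}(1,p)$ sends $\tau'$ to $\tau'/p$, and it conjugates $U'_n$ into $U_n$ because $\fd=p\fd'\cO$. This proves everything except the last formula.

The inclusion $R'\subset R$ gives a homomorphism $j\colon A'\to A$. Normalize the differentials so that $j^*\eta_\sigma=\eta'_{\sigma'}$, where $\sigma'=\sigma|_{M'}$. Then $\Omega_{\infty,\sigma}=\Omega'_{\infty,\sigma'}$. By \eqref{eq:iota} we have $j\iota'(\zeta\otimes y)=\iota(\zeta\otimes y/p)$, so $\Omega_{p,\sigma}=p\,\Omega'_{p,\sigma'}$. Therefore
\[
\Omega_\infty=(\Omega'_\infty)^p,\qquad \Omega_p=p^d(\Omega'_p)^p,\qquad
\omega_2^\Sigma=p^d\bigl((\omega_2')^{\Sigma'}\bigr)^p,\qquad \tau_\omega=\tau_{\omega'}/p .
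\]
Substituting these in the definition of $f[\omega]$ gives the formula.
\end{proof}

\section{Eisenstein series and $p$-adic $L$-functions}\label{s3}
In this section, we work with a single CM field and express its $p$-adic $L$-function through Eisenstein series. The construction is a variant of those in \cite{Katz,HT,Hsieh}. For a different construction, see \cite{KS}.

\subsection{Level subgroups and Hecke characters}
A \emph{level subgroup} is a subgroup of $\A_M^\times$ of the form
\[
K=\prod_wK_w=(K_0e_++K_0e_-)\times K^p .
\]
Here $K_0=\prod_{v\mid p}K_{0,v}$ is an open subgroup of $1+p\cO_p$, and $K^p$ consists of the units of $\widehat R^p$ congruent to $1$ modulo $\fC$. Put
\[
Z_K=\A_M^\times/M^\times K,\qquad Z=\varprojlim_KZ_K,\qquad\Lambda=\varprojlim_KW[Z_K].
\]
Thus $Z$ is the ray class group modulo $\fC p^\infty$, and $\Lambda$ is the ring of $W$-valued measures on $Z$. We also put
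\[
K_F=K\cap\A_F^\times,\qquad B=\A_F^{p,\times}/K_F^p,\qquad H=M^\times\A_F^\times K,\qquad Y=\A_M^\times/H .
\]
The group $Y$ is finite. By weak approximation, every class in $Z_K$ or $Y$ contains an idele $t$ with $t_p=1$.

If $\alpha\in M^\times\cap\A_F^\times K$, then $\alpha/\bar\alpha$ is a root of unity congruent to $1$ modulo $p$, so $\alpha\in F$. Hence multiplication gives an exact sequence
\begin{equation}\label{eq:H}
1\longrightarrow F^\times\times K_F\longrightarrow M^\times\times\A_F^\times\times K\longrightarrow H\longrightarrow1,
\end{equation}
whose first map is $(\xi,\kappa)\mapsto(\xi,\xi^{-1}\kappa^{-1},\kappa)$. Likewise, an element of $M^\times\cap K$ is a unit of $F$ whose norm is congruent to $1$ modulo $p$, and so equal to $1$.

For $k\ge3$, let $\cH_k(K)$ be the space of functions $h\colon\A_M^\times/K\to\Qb$ with $h(\alpha a)=\alpha^{-k\Sigma}h(a)$ for $\alpha\in M^\times$. By the last observation, $h$ can be prescribed freely on representatives of $Z_K$. The space is spanned by the characters in it. These are the finite parts of the Hecke characters of infinity type $k\Sigma$ that are trivial on $K$. The \emph{$p$-adic avatar} of $h$ is the continuous function $\widehat h(a)=h(a)\N(a_+)^k$ on $Z$.

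\subsection{The test function}
Put $\psi_\delta(x)=\psi_M(x/2\delta)$. For $w\in S$, the Haar measure $du$ on $M_w$ giving $R_w$ volume $1$ is self-dual for $\psi_\delta$. Define a $K$-invariant Schwartz function $\Phi=\prod_w\Phi_w$ on $\A_M$ by
\[
\Phi_w(x)=\begin{cases}
\one_{R_w}(x)&\text{if }w\nmid p\fC,\\
\one_{K_w}(x)&\text{if }w\mid p\fC\text{ and }w\notin S,\\
\int_{K_w}\psi_\delta(-ux)\,du&\text{if }w\in S.
\end{cases}
\]
Its part $\Phi^p$ away from $p$ takes values in $\Qb\cap W$, since the part at $\fF$ is
\begin{equation}\label{eq:PhiF}
\Phi_\fF(x)=[R:\fF]^{-1}\,\psi_\delta(-x)\,\one_{\fF^{-1}R_\fF}(x).
\end{equation}
For a character $\chi\in\cH_k(K)$ we have the absolutely convergent sum
\begin{equation}\label{eq:tate}
\sum_{a\in\A_M^\times/K}\chi(a)\Phi(a)=L^{p\fC}(\chi,0)\prod_{w\in S}\Eul_w(\chi),\qquad
\Eul_w(\chi)=\frac{L(0,\chi_w)}{\epsilon(0,\chi_w,\psi_\delta)L(1,\chi_w^{-1})},
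\end{equation}
where $L^{p\fC}$ omits the Euler factors dividing $p\fC$. Indeed, the sum is a product of local sums. In the first two cases of the definition they equal $L(0,\chi_w)$ and $1$. In the third case the Fourier transform of $\Phi_w$ is $\one_{K_w}$, so Tate's local functional equation \cite[\S3.2]{Tate} gives $\Eul_w(\chi)$.

\subsection{Fourier coefficients and CM values}\label{ss:eis}
Choose $j$ with $K_0\supset1+p^j\cO_p$, an integer $n\ge2j$, and an $n$-adapted basis $\omega$. For $t\in\A_M^\times$ with $t_p=1$, put
\[
\phi(x,y)=\Phi\bigl(t(x\omega_1+y\omega_2)\bigr),\qquad (x,y)\in\A_F^2 .
\]
Its $p$-part is
\begin{equation}\label{eq:phip}
\phi_p(x,y)=\one_{K_0}(x)\int_{K_0}\psi_F(-uy)\,du .
\end{equation}
To see this, note that the right side equals $\Phi_p(xe_-+2\delta ye_+)$. It is supported on $\cO_p\times p^{-j}\fd_p^{-1}$ and periodic under $p^j\cO_p\times\fd_p^{-1}$. Hence it is invariant under $U_n$ acting on row vectors, and we may replace $(e_-,2\delta e_+)$ by $\omega$.

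For $h\in\cH_k(K)$ define
\[
E_{h,t}(\tau)=\frac{\Gamma(k)^d}{(-2\pi i)^{kd}\sqrt D}\sum_{(b;x,y)}\frac{h(tb)\,\phi(bx,by)}{\N(x\tau+y)^k}.
\]
The sum is over $b\in\A_F^\times/K_F$ and $(x,y)\in F^2\smallsetminus\{0\}$, modulo $(b;x,y)\sim(\xi^{-1}b;\xi x,\xi y)$ for $\xi\in F^\times$. Since $\A_F^\times/F^\times K_F$ is finite and $k\ge3$, this is a finite sum of absolutely convergent classical Eisenstein series. It is modular for the stabilizer of $\phi$ in $\SL_2(F)$, so it has weight $k$ and level $p^n$.

On $\A_F$, $\A_F^p$ and $F_p$, let $dy$ be the Haar measure giving the closure of $\fd^{-1}$ volume $1$. For $\beta\in F^\times$, let $\langle\beta\rangle\in\A_M^\times$ be the idele with components $\beta$ at $\Sigma_p$ and $1$ elsewhere.

\begin{proposition}\label{prop:eis}
The form $E_{h,t}$ lies in $\cM_n$ and has no constant term. For totally positive $\beta$,
\begin{equation}\label{eq:coef}
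a_\beta(E_{h,t})=\frac{\one_{K_0}(\beta)}{\N(\beta)}\sum_{b\in B}\widehat h(tb\langle\beta\rangle)\,I(\beta,b),\qquad
I(\beta,b)=\int_{\A_F^p}\phi^p(b,by)\psi_F(\beta y)\,dy .
\end{equation}
The sum is finite, and $I(\beta,b)\in\Qb\cap W$. Moreover,
\begin{equation}\label{eq:value}
\frac{E_{h,t}[\omega]}{\Omega_p^k}=\frac{(-1)^{kd}\Gamma(k)^d}{\sqrt D\,\Omega_\infty^k}\sum_{a\in tH/K}h(a)\Phi(a).
\end{equation}
\end{proposition}
\begin{proof}
The terms with $x=0$ vanish by \eqref{eq:phip}, so we may normalize $x=1$. For a Schwartz function $\theta$ on $\A_F$, Poisson summation gives the Lipschitz formula
\[
\sum_{y\in F}\frac{\theta(y)}{\N(\tau+y)^k}=\frac{(-2\pi i)^{kd}\sqrt D}{\Gamma(k)^d}\sum_{\beta\gg0}\N(\beta)^{k-1}q^\beta\int_{\A_F}\theta(y)\psi_F(\beta y)\,dy .
\]
Apply it to $\theta(y)=\phi(b,by)$. By \eqref{eq:phip}, only $b_p\in K_0$ contributes, so we may take $b_p=1$ and $b\in B$. The integral at $p$ is then $\one_{K_0}(\beta)$, by Fourier inversion. For $\beta\in K_0$ we have $h(tb)\N(\beta)^k=\widehat h(tb\langle\beta\rangle)$. This gives \eqref{eq:coef}.

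If $I(\beta,b)\ne0$, then $(b,\beta/b)$ lies in the support of the Fourier transform of $\phi^p$ in its second variable. This support is compact, which leaves finitely many $b\in B$. Each $I(\beta,b)$ is a finite sum of values of its integrand, divided by an integer prime to $p$. So it lies in $\Qb\cap W$.

Finally, put $\alpha=x\omega_1+y\omega_2$. At $\tau=\tau_\omega$, the term indexed by $(b;x,y)$ is $\omega_2^{k\Sigma}h(tb\alpha)\Phi(tb\alpha)$. By \eqref{eq:H}, the product $tb\alpha$ runs exactly once through $tH/K$. This gives \eqref{eq:value}.
\end{proof}

\subsection{The $p$-adic $L$-function}
\begin{proposition}\label{prop:L}
There is a unique $\cL\in\Lambda$ such that
\begin{equation}\label{eq:interp}
\frac1{\Omega_p^k}\int_Z\widehat\chi\,d\cL=\frac{(-1)^{kd}\Gamma(k)^d}{\sqrt D\,\Omega_\infty^k}\,L^{p\fC}(\chi,0)\prod_{w\in S}\Eul_w(\chi)
\end{equation}
for all Hecke characters $\chi$ of conductor dividing $\fC p^\infty$ and infinity type $k\Sigma$ with $k\ge3$. For $h\in\cH_k(K)$ it satisfies
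\begin{equation}\label{eq:sum}
\int_Z\widehat h\,d\cL=\sum_{t\in Y}E_{h,t}[\omega].
\end{equation}
\end{proposition}
\begin{proof}
The characters $\widehat\chi$ are linearly independent, so \eqref{eq:interp} defines a linear functional on their $\Qb$-span. It satisfies \eqref{eq:sum}, by \eqref{eq:tate} and \eqref{eq:value}.

Write an element of the span as $\varepsilon=\sum_k\widehat h_k$, with $h_k\in\cH_k(K)$ for a common $K$. By \eqref{eq:coef}, the coefficients of $\sum_kE_{h_k,t}$ are $W$-linear combinations of values of $\varepsilon$. So by Corollary~\ref{cor:q} the functional is bounded by $\sup|\varepsilon|_p$. The span is dense in the space of continuous functions $Z\to\C_p$, because it contains the product of one $\widehat\chi$ with every locally constant $\Qb$-valued function. Hence the functional extends uniquely to a $W$-valued measure.
\end{proof}

\begin{remark}
For $\fC=R$, and up to conventions of sign, \eqref{eq:interp} is the formula of \cite{Katz} without the factor $[R^\times:\cO^\times]$. This factor is divisible by $p$ when $\mu_p\subset M$.
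\end{remark}

\section{The transfer congruence}\label{s4}
In this section, we return to the situation of Subsection~\ref{ss:diag}. The inclusion $\A_{M'}^\times\subset\A_M^\times$ induces the transfer map $\ver\colon Z'\to Z^G$, and hence a $W$-algebra homomorphism $\ver\colon\Lambda'\to\Lambda^G$. The \emph{trace ideal} is
\[
T=\Bigl\{\sum_{g\in G}g\lambda:\lambda\in\Lambda\Bigr\}.
\]
It is an ideal of $\Lambda^G$ containing $p\Lambda^G$.

\subsection{Fixed points}
Call a level subgroup $K$ \emph{good} if each $K_{0,v}$ is the exponential of a $\Z_p[G]$-free lattice contained in $p\cO_v$. Such lattices exist by the normal basis theorem. Multiplying them by powers of $p$, we obtain a decreasing cofinal sequence of good subgroups. If $K$ is good, then $K'=K^G$ is a level subgroup for $M'$, and we use it to define $B'$, $H'$ and $Y'$.

\begin{lemma}\label{lem:fixed}
If $K$ is good, then $B^G=B'$, $H^G=H'$ and $Y^G=Y'$.
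\end{lemma}
\begin{proof}
The $G$-modules $K$, $K_F$ and $K_F^p$ are cohomologically trivial. At $p$ this holds by construction. Away from $p$ it follows from Shapiro's lemma, since the unit group and the higher unit groups of an unramified extension of local fields are cohomologically trivial \cite[(7.1.2) and its proof]{NSW}. In particular $B^G=B'$.

By Hilbert's Theorem~90, $H^1(G,-)$ vanishes on $F^\times$, $M^\times$ and $\A_F^\times$. The cohomology sequence of \eqref{eq:H} therefore gives $H^G=H'$ and an injection
\[
H^1(G,H)\hookrightarrow\ker\bigl(H^2(G,F^\times)\to H^2(G,M^\times)\bigr).
\]
The norm from $M$ to $F$ shows that this kernel is killed by $2$. It is also killed by $p$. Hence $H^1(G,H)=0$, and $Y^G=\A_{M'}^\times/H'=Y'$.
\end{proof}

A $G$-orbit has either one or $p$ elements. So the sum of a finitely supported, $G$-invariant, $W$-valued function on a $G$-set is congruent modulo $p$ to its sum over the fixed points. The same is true of integrals away from $p$.

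\begin{lemma}\label{lem:int}
If $\theta$ is a $G$-invariant $W$-valued Schwartz function on $\A_F^p$, then
\[
\int_{\A_F^p}\theta(y)\,dy\equiv\int_{\A_{F'}^p}\theta(y)\,dy\pmod p .
\]
\end{lemma}
\begin{proof}
Let $L$ be the closure of $\fd^{-1}$ in $\A_F^p$. By \eqref{P}, $L^G$ is the corresponding lattice $L'$ for $F'$. For a suitable $m$ prime to $p$, the two sides are $m^{-d}\sum_{m^{-1}L/mL}\theta$ and $m^{-d'}\sum_{m^{-1}L'/mL'}\theta$. As $p$ is invertible on $L$, the second index set is the set of fixed points of the first. Finally, $m^d=m^{pd'}\equiv m^{d'}$.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $\lambda\in\Lambda^G$. If $\lambda(z)\equiv0\pmod p$ for every good $K$ and every $z\in Z_K^G$, then $\lambda\in T$.
\end{lemma}
\begin{proof}
By hypothesis, the image of $\lambda$ in $W[Z_K]$ is the trace of some $\nu_K$. Looking at each orbit, we see that the kernel of the trace on $W[Z_K]$ is $(g-1)W[Z_K]$, where $g$ generates $G$. These kernels have surjective transition maps. So along a decreasing cofinal sequence of good subgroups, the $\nu_K$ can be corrected one after another to form an element of $\Lambda$.
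\end{proof}

\subsection{The main theorem and its proof}
\begin{theorem}\label{thm:main}
Assume \eqref{P}. Let $\cL\in\Lambda$ and $\cL'\in\Lambda'$ be the $p$-adic $L$-functions of $M$ and $M'$, for the data of Subsection~\ref{ss:diag}. Then
\[
\cL\equiv\ver(\cL')\pmod T .
\]
\end{theorem}
\begin{proof}
The data $\Sigma$, $\fC$, $S$ and $\psi_\delta$ are $G$-invariant. So the right side of \eqref{eq:interp} is unchanged when $\chi$ is replaced by $\chi\circ g$, and $\cL\in\Lambda^G$. Fix a good $K$ and a class $z\in Z_K^G$. By Lemma~\ref{lem:trace}, it suffices to show that $\cL$ and $\ver(\cL')$ give $z$ the same mass modulo $p$.

We first express the two masses as values at the same CM point. The image of $z$ in $Y$ is fixed. By Lemma~\ref{lem:fixed}, we have $z\subset tH$ for some $t\in\A_{M'}^\times$, and we may take $t_p=1$. Choose $a\in z$ with $a_p=1$, and let $h\in\cH_3(K)$ be supported on $z$ with $h(a)=1$. For $\alpha\in M^\times$ and $\kappa\in K$ we have $\widehat h(\alpha a\kappa)=\N(\kappa_+)^3$. Therefore
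\begin{equation}\label{eq:h}
\widehat h\equiv\one_z\pmod p .
\end{equation}
The restriction $h'$ of $h$ to $\A_{M'}^\times$ lies in $\cH'_{3p}(K')$. Its avatar is $\widehat h\circ\ver$, and it is supported on $tH^G=tH'$.

Take $n$ large enough for both $K$ and $K'$, and take $\omega'$ and $\omega$ as in Proposition~\ref{prop:diag}. Put $E=E_{h,t}$ and $E'=E'_{h',t}$. For each field, the sum \eqref{eq:sum} reduces to the term $t$. So by \eqref{eq:h} and Proposition~\ref{prop:diag},
\[
\cL(z)\equiv E[\omega]=(\Delta^*E)[\omega'],\qquad \ver(\cL')(z)\equiv E'[\omega']\pmod p .
\]
By Corollary~\ref{cor:q}, it remains to show that $a_{\beta'}(\Delta^*E)\equiv a_{\beta'}(E')$ for all totally positive $\beta'\in F'$.

For $\beta\in K_0$ we have $\N(\beta)\equiv1$ and $\langle\beta\rangle\in K$, and similarly over $F'$. Hence \eqref{eq:res}, \eqref{eq:coef} and \eqref{eq:h} give
\begin{align}
a_{\beta'}(\Delta^*E)&\equiv\sum_{\substack{\beta\gg0\\ \Tr_{F/F'}\beta=p\beta'}}\ \sum_{b\in B}\one_{K_0}(\beta)\,\one_z(tb)\,I(\beta,b),\label{eq:up}\\
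a_{\beta'}(E')&\equiv\sum_{b\in B'}\one_{K_0}(\beta')\,\one_z(tb)\,I'(\beta',b).\label{eq:down}
\end{align}
Since $G$ fixes $z$, $t$, $\omega$ and $\Phi$, the summand of \eqref{eq:up} is a $G$-invariant function of $(\beta,b)$. So only the fixed pairs contribute modulo $p$. By Lemma~\ref{lem:fixed}, these are the pairs $(\beta',b)$ with $b\in B'$. Thus it is enough to prove that $I(\beta',b)\equiv I'(\beta',b)$ for $b\in\A_{F'}^{p,\times}$.

Because $\delta=p\delta'$, the character $\psi_\delta$ restricts to $\psi_{\delta'}$ on $\A_{M'}$. Also $[R:\fF]=[R':\fF']^p\equiv[R':\fF']$. By \eqref{eq:PhiF} and the definition of $\Phi$, the restriction of $\Phi^p$ to $\A_{M'}^p$ is therefore congruent to $\Phi'^p$. As $\omega=(\omega_1',p\omega_2')$, this gives $\phi^p(b,by)\equiv\phi'^p(b,pby)$ for $y\in\A_{F'}^p$. Now Lemma~\ref{lem:int} yields
\[
I(\beta',b)\equiv\int_{\A_{F'}^p}\phi'^p(b,pby)\,\psi_{F'}(p\beta'y)\,dy=I'(\beta',b),
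\]
since multiplication by $p$ preserves the measure on $\A_{F'}^p$. This proves the theorem.
\end{proof}

\begin{remark}\label{rmk:mult}
Since $T$ is an ideal of $\Lambda^G$, we also have $c\cL\equiv\ver(c'\cL')\pmod T$ whenever $c\in\Lambda^G$ and $c'\in\Lambda'$ satisfy $c\equiv\ver(c')\pmod T$. The choice of coefficient ring is immaterial. If the measures take values in a complete discrete valuation ring $\mathcal I\subset W$, as in \cite{Kim}, then $pW\cap\mathcal I=p\mathcal I$ and Lemma~\ref{lem:trace} applies over $\mathcal I$.
\end{remark}

\subsection{The modification factor and condition (C)}\label{ss:C}
In this subsection, we compare Theorem~\ref{thm:main} with the main theorem of \cite[\S4.4]{Kim}. For each place $v\mid p$ of $F$, choose a uniformizer $\varpi_v$. Let $z_v\in Z$ be the class of the idele equal to $\varpi_ve_++\varpi_v^{-1}e_-$ above $v$ and to $1$ elsewhere. The modification factor of \cite[\S3.7]{Kim} is
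\[
\cC=\prod_{v\mid p}(1-z_v).
\]
The interpolation formula of \cite[\S3.8]{Kim} characterizes the measure $2^r\cC\cL$, where $r$ is the number of primes of $F$ ramified in $M$. Here the Haar measures in its epsilon factors are understood in Katz's normalization, so that $\chi_w(2\delta)/\epsilon(0,\chi_w,\psi)$ is our $1/\epsilon(0,\chi_w,\psi_\delta)$. The sign in \eqref{eq:interp} is trivial under \eqref{P}: the proof below shows that $p-1$ divides every ramification index of $F/\Q$ above $p$, so $d$ and $d'$ are even.

The constant $2^r$ is harmless. Each prime of $F'$ ramified in $M'$ has $1$ or $p$ primes of $F$ above it. Hence $2^r\equiv2^{r'}\pmod p$, and Remark~\ref{rmk:mult} applies.

Condition (C) of \cite{Kim} is an identity
\begin{equation}\tag{C}\label{C}
\cC\sum_ia_i=\ver\Bigl(\cC'\sum_ja'_j\Bigr)
\end{equation}
in $\Lambda$. The $a_i\in Z$ represent the $G$-fixed elements of the relative class group of $M/F$, and the $a_j'\in Z'$ represent the relative class group of $M'/F'$.

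\begin{proposition}\label{prop:C}
Assume \eqref{P}. Then \eqref{C} fails for every choice of uniformizers and of non-empty finite families $(a_i)$ and $(a'_j)$. In particular, the assertion that \eqref{P} and \eqref{C} imply the congruence for the modified measures holds vacuously.
\end{proposition}
\begin{proof}
Let $g$ generate $G$, let $v\mid p$, and put $u=g\varpi_v/\varpi_v$. By \eqref{P} and Hilbert's formula for the different,
\[
\val_v(p)=(p-1)s,\qquad\text{where } s=1+\val_v(u-1).
\]
Since $p$ divides $\val_v(p)$, we have $s\ge p\ge3$. A root of unity $\zeta\ne1$ with $\val_v(\zeta-1)>0$ satisfies $\val_v(\zeta-1)=s/p^i$ for some $i\ge0$. As $s-1$ does not divide $s$, the unit $u$ is not a root of unity.

We claim that $z_v$ has infinite order in $Z/Z^G$. Suppose that $z_v^m$ is fixed, with $m\ge1$. Then the idele with component $u^me_++u^{-m}e_-$ above $v$, and $1$ elsewhere, lies in $R^\times K$ for every $K$. Divide it by its complex conjugate, and raise the quotient to the power $l=\#\mu(M)$. This removes the global unit and shows that $u^{2ml}\in K_{0,v}$ for every $K$. So $u$ is a root of unity, a contradiction.

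Both sides of \eqref{C} lie in the group ring $\Z[Z]\subset\Lambda$. Project them to $\Z[Z/Z^G]$. The right side maps to $0$, because $\ver(Z')\subset Z^G$ and $\cC'$ has augmentation $0$. On the left, $\sum_ia_i$ has non-zero image, and by the claim no $1-z_v$ maps to a zero divisor. So the left side has non-zero image.
\end{proof}

\begin{remark}\label{rmk:C}
The verification of \eqref{C} in \cite[\S4.5]{Kim} uses the identity $z_v^p=\ver(z'_{v'})$. This holds in the ideal class group, but by the claim above it does not hold in $Z$.

Nor can one drop \eqref{C} and keep $\cC$. Suppose that $F$ has a single place $v$ above $p$, as in the next section. Since $gz_v\ne z_v$, some $\widehat\chi$ as in Proposition~\ref{prop:L} separates these two points. The right side of \eqref{eq:interp} is non-zero, because $k\ge3$. Hence
\[
g(\cC\cL)-\cC\cL=(z_v-gz_v)\cL\ne0 .
\]
As $T+\ver(\Lambda')\subset\Lambda^G$, no non-zero scalar multiple of $\cC\cL$ is congruent modulo $T$ to an element of $\ver(\Lambda')$.
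\end{remark}

\section{Application to false Tate curve extensions}\label{s5}
In this section, we deduce the congruence that is required in \cite[\S5.2]{Kim}, for the unmodified measures.

\subsection{The cyclotomic tower}
Let $M_0$ be an imaginary quadratic field in which $p$ splits. For $r\ge1$ put $M_r=M_0(\mu_{p^r})$, with the CM type induced from $M_0$, and let $F_r$ be its maximal real subfield.

For $r\ge2$, the extension $F_r/F_{r-1}$ satisfies \eqref{P}. Indeed, it is unramified outside $p$, and its completion above $p$ is $\Q_p(\mu_{p^r})/\Q_p(\mu_{p^{r-1}})$. The ring of integers of this completion is generated by a root of $X^p-\zeta_{p^{r-1}}$, so the relative different is $(p)$.

\subsection{Twisted measures}
Let $m$ be an integer which is not a $p$-th power. Let $\chi_0$ be a Hecke character of $M_0$ whose avatar takes values in $\Z_p^\times$, for instance a power of the character of an elliptic curve over $M_0$ with complex multiplication by $M_0$. Put $\widehat\chi_r=\widehat\chi_0\circ\N_{M_r/M_0}$.

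Choose $\fC,\fF,\delta$ for $M_1$, with $\fC$ divisible by the prime-to-$p$ parts of $m$ and of the conductor of $\chi_0$. Extend them up the tower as in Subsection~\ref{ss:diag}. This gives measures $\cL_r$ on ray class groups $Z_r$. The abelianization of $\Gal(M_0(\mu_{p^\infty},m^{1/p^\infty})/M_r)$ is
\[
G_r^{\mathrm{ab}}=\Gal\bigl(M_0(\mu_{p^\infty},m^{1/p^r})/M_r\bigr),
\]
which is a quotient of $Z_r$. Let $\cL_r(\chi_0)$ be the push-forward of $\widehat\chi_r\,d\cL_r$ to $G_r^{\mathrm{ab}}$. Let $T_r\subset W[[G_r^{\mathrm{ab}}]]$ be the image of the trace for $\Gal(M_r/M_{r-1})$.

\begin{corollary}
For every $r\ge2$, we have $\cL_r(\chi_0)\equiv\ver(\cL_{r-1}(\chi_0))\pmod{T_r}$.
\end{corollary}
\begin{proof}
Multiplication by $\widehat\chi_r$ and push-forward commute with the Galois action, so they send traces to traces. By class field theory, push-forward also commutes with $\ver$. Finally,
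\[
\widehat\chi_r\circ\ver=\widehat\chi_{r-1}^{\,p}\equiv\widehat\chi_{r-1}\pmod p,
\]
and $p\cdot\ver(\Lambda')\subset T$. The assertion now follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bo1} T.~Bouganis, \emph{Non-abelian congruences between special values of $L$-functions of elliptic curves; the CM case}, Int. J. Number Theory \textbf{7} (2011); arXiv:1006.1108.
\bibitem{Bo2} T.~Bouganis, \emph{Non-abelian $p$-adic $L$-functions and Eisenstein series of unitary groups; the CM method}, arXiv:1107.1377.
\bibitem{CFKSV} J.~Coates, T.~Fukaya, K.~Kato, R.~Sujatha and O.~Venjakob, \emph{The $\GL_2$ main conjecture for elliptic curves without complex multiplication}, Publ. Math. IH\'ES \textbf{101} (2005), 163--208.
\bibitem{DR} P.~Deligne and K.~Ribet, \emph{Values of abelian $L$-functions at negative integers over totally real fields}, Invent. Math. \textbf{59} (1980), 227--286.
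\bibitem{HT} H.~Hida and J.~Tilouine, \emph{Anti-cyclotomic Katz $p$-adic $L$-functions and congruence modules}, Ann. Sci. \'Ecole Norm. Sup. \textbf{26} (1993), 189--259.
\bibitem{Hsieh} M.-L.~Hsieh, \emph{On the $\mu$-invariant of anticyclotomic $p$-adic $L$-functions for CM fields}, J. Reine Angew. Math. \textbf{688} (2014), 67--100.
\bibitem{Kakde} M.~Kakde, \emph{The main conjecture of Iwasawa theory for totally real fields}, Invent. Math. \textbf{193} (2013), 539--626.
\bibitem{Kato} K.~Kato, \emph{$K_1$ of some non-commutative completed group rings}, $K$-Theory \textbf{34} (2005), 99--140.
\bibitem{Katz} N.~Katz, \emph{$p$-adic $L$-functions for CM fields}, Invent. Math. \textbf{49} (1978), 199--297.
\bibitem{Kim} D.~Kim, \emph{On the transfer congruence between $p$-adic Hecke $L$-functions}, arXiv:1411.1184. Section numbers refer to this version.
\bibitem{KS} G.~Kings and J.~Sprang, \emph{Eisenstein--Kronecker classes, integrality of critical values of Hecke $L$-functions and $p$-adic interpolation}, arXiv:1912.03657.
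\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.
\bibitem{RW} J.~Ritter and A.~Weiss, \emph{Congruences between abelian pseudomeasures}, Math. Res. Lett. \textbf{15} (2008); arXiv:0711.0589.
\bibitem{RW2} J.~Ritter and A.~Weiss, \emph{On the ``main conjecture'' of equivariant Iwasawa theory}, J. Amer. Math. Soc. \textbf{24} (2011), 1015--1050.
\bibitem{Tate} J.~Tate, \emph{Number theoretic background}, Proc. Sympos. Pure Math. \textbf{33}, part~2 (1979), 3--26.
\bibitem{TV} D.~Treumann and A.~Venkatesh, \emph{Functoriality, Smith theory, and the Brauer homomorphism}, Ann. of Math. \textbf{183} (2016), 177--228.
\end{thebibliography}

\end{document}
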